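# Nearly Equal Weights on the Sphere: Exact Cubature Below the Hardin–Sloane Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct cubature formulas on the sphere that are exact up to degree $t$, have weights as close to equal as desired, and use at most $0.463\,t^2$ nodes when $t$ is large. Hardin and Sloane conjectured that $(\frac12+o(1))t^2$ nodes suffice for exactly equal weights. Our theorem proves their bound, with a smaller constant, for the relaxed objects known as spherical $t_\varepsilon$-designs, for every $\varepsilon>0$. The case $\varepsilon=0$ remains open. For small $\varepsilon$, the best previously proved constant known to us is $0.7351\ldots$. The main tool is a period-three modulation of a lattice. It preserves exactness, and it eliminates the bandlimited functions that vanish doubly at all nodes. We give applications to integration from noisy samples and to sampling of bandlimited signals.

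**Index Terms.** Sphere, cubature, spherical designs, Hardin–Sloane conjecture, derivative sampling, aliasing.

## I. Introduction

Averages over a sphere are computed in many fields. They give the coefficients of a gravity model, the modes of a sound field, and the light that reaches a surface. In practice the average is replaced by a weighted sum of samples, and one asks that the sum be exact for polynomials up to some degree $t$.

Two further properties are desirable. There should be few nodes, because each one costs a measurement. The weights should also be equal, so that no measurement contributes more noise than another. The product Gauss–Legendre formula has about $t^2/2$ nodes, but its largest and smallest weights differ by a factor of order $t$.

In this paper we show that one can use fewer nodes than the product formula while the ratio of the largest weight to the smallest tends to one.

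### A. Prior Art

Exact formulas with equal weights are the *spherical $t$-designs* of Delsarte, Goethals and Seidel [1], who showed that they need at least $(\frac14+o(1))t^2$ nodes. Yudin raised the constant to $0.272\ldots$ [2]. On numerical evidence, Hardin and Sloane [3] conjectured that the least size $N_0(t)$ of a design satisfies

$$\limsup_{t\to\infty}N_0(t)/t^2\le \tfrac12. \tag{1}$$

This is the size at which the $2N$ coordinates of the nodes match the number of equations.

Bondarenko, Radchenko and Viazovska [4] proved that $N_0(t)=O(t^2)$. Explicit constants are recent. Xu and Xu obtained $54$ [5], and then $4/(\pi\sqrt3)=0.7351\ldots$ [6]. They also state in [6] that a refinement of their method gives $\sqrt{15}/(2\pi)=0.6164\ldots$. Guo, Li and Wang [7] showed that designs with $(t+1)^2$ points exist for every $t$.

Zhou and Chen [8] studied *spherical $t_\varepsilon$-designs*, in which exactness is kept and the weights may deviate slightly from their mean. Conjecture (1) would imply the same bound for these. For small $\varepsilon$, we know of no asymptotic upper bound better than the ones inherited from designs.

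We borrow several techniques. The fixed point argument goes back to [4], and we use it in a form close to that of [6]. Also from [6] are the division of the cubed sphere into blocks that carry rhombic grids, and the use of a maximal function to pass from local to global sampling estimates. Deducing a sampling inequality from uniqueness for weak limits is Beurling's method [9]. The freedom to slide the rows of a lattice without losing exactness is known in physics through the stacked-slider phases [10].

### B. Outline and Main Contributions

Section II fixes the notation and states the problem. Section III contains the main result: for every $\varepsilon>0$ there are spherical $t_\varepsilon$-designs with $(3\sqrt{15}/(8\pi)+o(1))t^2$ nodes.

The new ingredient is a family of modulated planar lattices. They are exact, and their value and gradient samples determine a bandlimited function at densities where the samples on a square lattice do not. We assemble them on the sphere and remove the remaining error by a small perturbation. Section IV gives two applications, and Section V lists what remains open. The longer proofs are in the appendices.

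## II. Localization on the Sphere and Problem Formulation

### A. Localized Kernels

Let $\sigma$ be the uniform probability measure on $\mathbb S^2$, and let $\Pi_t$ be the space of real spherical polynomials of degree at most $t$. We write $e(s)=\exp(2\pi\mathrm i s)$ and $\hat f(k)=\int f(x)e(-k\cdot x)\,dx$.

We mostly work on the sphere $\mathbb S_t$ of radius $t/(2\pi)$, whose area is $t^2/\pi$. Distances, gradients, integrals and the norm $\|\cdot\|_1$ refer to this sphere.

Let $0<\delta\le1$. Take a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[1+\delta,\infty)$. With $P_\ell$ the Legendre polynomial, put

$$K_t(x,y)=\frac{\pi}{t^2}\sum_{\ell\ge0}\chi(\ell/t)(2\ell+1)P_\ell\big(\cos(2\pi\, d(x,y)/t)\big).$$

This kernel reproduces $\Pi_t$. It is also localized [11, Sec. 2.6]: for every $m$,

$$|\nabla_x^jK_t(x,y)|\le C_m(1+d(x,y))^{-m},\qquad j=0,1,2, \tag{2}$$

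with $C_m$ independent of $t$.

The Mehler–Heine formula [12, Thm. 8.1.1] states that $P_\ell(\cos(s/\ell))\to J_0(s)$ locally uniformly. Hence $K_t$, as a function of distance, converges locally uniformly to the planar Schwartz function $K$ with $\hat K(k)=\chi(|k|)$.

### B. Local Limits

Let $\mathcal S_r$ denote the Schwartz functions on $\mathbb R^2$ whose Fourier transforms are supported in $|k|\le r$. Consider a uniformly separated set $X\subset\mathbb R^2$ with bounded weights $w_x$. We call it

- *$r$-exact* if $\sum_{x\in X}w_xf(x)=\int f$ for all $f\in\mathcal S_r$;
- *$r$-determining* if the only $f\in\mathcal S_r$ with $f=0$ and $\nabla f=0$ on $X$ is zero.

Now let $X_t\subset\mathbb S_t$ be weighted sets. Choose $t_j\to\infty$ and base points $z_j\in\mathbb S_{t_j}$, and view $X_{t_j}$ in normal coordinates at $z_j$. If the nodes and their weights converge on bounded sets, we call the resulting planar set a *local limit*. For uniformly separated nodes with bounded weights, every such sequence has a convergent subsequence.

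### C. Problem Formulation

Let $0\le\varepsilon<1$. Distinct points $x_1,\dots,x_N\in\mathbb S^2$ form a *spherical $t_\varepsilon$-design* if there are weights $w_i$ such that

$$\sum_{i=1}^Nw_iP(x_i)=\int P\,d\sigma\quad(P\in\Pi_t),\qquad 1-\varepsilon\le Nw_i\le\frac1{1-\varepsilon}. \tag{3}$$

Let $N_\varepsilon(t)$ be the least possible $N$. Our question is whether (1) holds with $N_\varepsilon$ in place of $N_0$, however small $\varepsilon>0$ may be.

## III. Constructing Formulas with Nearly Equal Weights

The answer is affirmative.

**Theorem 1.** *Let $0<\varepsilon<1$ and*

$$c>\frac{3\sqrt{15}}{8\pi}=0.4623\ldots.$$

*For all sufficiently large $t$ there is a spherical $t_\varepsilon$-design with at most $ct^2$ nodes. Its nodes can be taken at mutual geodesic distance at least $4/t$ on $\mathbb S^2$.*

We first reduce the theorem to statements about the plane. We then build the planar patterns and place them on the sphere.

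### A. From the Plane to the Sphere

**Proposition 1.** *Let $r>1$. Let $X_t\subset\mathbb S_t$ be uniformly separated sets whose weights lie in a fixed compact subset of $(0,\infty)$. Suppose that every local limit is $r$-exact and $r$-determining. Then for each $\lambda>0$ and all large $t$, one can move every node and change every weight by at most $\lambda$ so that*

$$\sum_xw_xP(x)=\int_{\mathbb S_t}P\qquad\text{for all }P\in\Pi_t.$$

The proof is in Appendix A.

### B. Aliasing on Rhombic Lattices

Put $\kappa_*=8/(3\sqrt{15})=0.6885\ldots$. For the rest of the construction, fix a density $\rho$ and a radius $r>1$ such that

$$\rho<\min(\pi c,\pi/2),\qquad \kappa:=r^2/\rho<\kappa_*. \tag{4}$$

This is possible because $\pi c>1/\kappa_*$. We drop the prefix "$r$-" from now on.

For $\theta\in[\pi/3,2\pi/3]$, take two vectors at angle $\theta$, both of length

$$d_\theta=(\rho\sin\theta)^{-1/2}.$$

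They generate a lattice of density $\rho$. In the coordinates $(u,v)$ given by this basis, the lattice is $\mathbb Z^2$, and the frequency disk of radius $r$ becomes the ellipse

$$E_\theta=\{(\xi,\eta):\ q(\xi,\eta):=\xi^2-2\xi\eta\cos\theta+\eta^2\le\kappa\sin\theta\}.$$

We call $\rho w_x$ the *mass* of a node. Exactness then says that summation against the masses equals integration against $du\,dv$.

Frequencies in the same coset of $\mathbb Z^2$ alias to one another. We call a coset *full* if it has four points in $E_\theta$.

**Lemma 1.**

1. *$E_\theta\subset(-1,1)^2$. In particular, each coset of $\mathbb Z^2$ meets $E_\theta$ in a subset of the vertices of a unit square.*
2. *Two nonempty vertical chords of $E_\theta$ at abscissas $\xi$ and $\xi-1$ have total length less than $8/3$. The same holds for horizontal chords.*
3. *No coset contained in $\frac13\mathbb Z^2$ is full.*
4. *If $\theta\in\{\pi/3,2\pi/3\}$, then no coset is full.*

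*Proof.* We have $q=(\eta-\xi\cos\theta)^2+\xi^2\sin^2\theta$. On $E_\theta$ this gives $\xi^2\le\kappa/\sin\theta<2\kappa_*/\sqrt3<1$. The same bound holds for $\eta$, which proves 1.

The chord at $\xi$ has length $2(\kappa\sin\theta-\xi^2\sin^2\theta)^{1/2}$, an even concave function of $\xi$. The total length in 2 is therefore at most

$$4\big(\kappa\sin\theta-\tfrac14\sin^2\theta\big)^{1/2}\le4\big(\kappa_*-\tfrac14\big)^{1/2}<\tfrac83.$$

For 3 and 4, a change of sign of $\eta$ lets us assume that $\gamma=-\cos\theta\in[0,\frac12]$. By 1, the points of a full coset have no integer coordinate. Up to sign, this leaves two cosets to consider in 3.

The coset of $(\frac13,\frac13)$ contains $(-\frac23,-\frac23)$, where $q=8(1+\gamma)/9>\kappa$. The coset of $(\frac13,-\frac13)$ contains $(-\frac23,\frac23)$ and $(\frac13,\frac23)$, where $q/\sin\theta$ takes the values

$$\frac{8(1-\gamma)}{9\sqrt{1-\gamma^2}}\qquad\text{and}\qquad\frac{5+4\gamma}{9\sqrt{1-\gamma^2}}.$$

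The first value decreases with $\gamma$ and the second increases. Both equal $\kappa_*$ at $\gamma=\frac14$. Hence at least one of the two points lies outside $E_\theta$.

Finally, a full coset has two points in $E_\theta$ that differ by $(1,1)$. This forces $2+2\gamma=q(1,1)\le4\kappa$, which is false for $\gamma=\frac12$. ∎

### C. The Modulated Patterns

Let $s(n)=\sin(2\pi n/3)$. We slide the rows of $\mathbb Z^2$ with amplitude $a_1$ and its columns with amplitude $a_2$. Either operation alone preserves exactness. Together they produce an error, which we cancel with a small correction.

For $a=(a_1,a_2)$, let $\Lambda(\theta,a)$ be the pattern whose node with index $(m,n)\in\mathbb Z^2$ has position and mass

$$p(m,n)=\big(m+a_1s(n),\ n+a_2s(m)\big)+y(m,n),\qquad 1+\mu(m,n). \tag{5}$$

The corrections $\mu$ and $y$ are real and have period three in each index. They are supplied by the next lemma.

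**Lemma 2.** *There are $a_0,C>0$ and corrections that depend continuously on $(\theta,a)\in[\pi/3,2\pi/3]\times[0,a_0]^2$, such that $\Lambda(\theta,a)$ is exact and $|\mu|+|y|\le Ca_1a_2$.*

*Proof.* Write $z=(\mu,y)\in\mathbb R^{27}$ and $\Gamma=\frac13\mathbb Z^2\cap(-1,1)^2$. For $k\in\Gamma$, put

$$\Phi_k(a,z)=\frac19\sum_{\nu\in\{0,1,2\}^2}(1+\mu(\nu))\,e(k\cdot p(\nu))-\delta_{k,0}.$$

By Poisson summation over $3\mathbb Z^2$, the pattern is exact if $\Phi_k=0$ for all $k\in\Gamma\cap E_\theta$.

The map $\Phi$ is smooth and does not depend on $\theta$. Its values lie in the real vector space $\mathcal H$ of arrays $(h_k)_{k\in\Gamma}$ with $h_{-k}=\overline{h_k}$.

Suppose that $z=0$ and $a_2=0$. The sum over $m$ vanishes unless the first coordinate of $k$ is zero, and then the sum over $n$ vanishes unless $k=0$. Thus $\Phi=0$. The same holds if $a_1=0$. Consequently $\Phi(a,0)=O(a_1a_2)$.

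The derivative $D=\partial_z\Phi(0,0)$ is given by

$$(Dz)_k=\tilde\mu(k)+2\pi\mathrm i\,k\cdot\tilde y(k),\qquad \tilde\mu(k)=\frac19\sum_\nu\mu(\nu)e(k\cdot\nu),$$

with $\tilde y$ defined in the same way. On each nonzero coset of $\mathbb Z^2$ this is an arbitrary complex affine function of $k$, and the opposite coset carries the conjugate values. At $k=0$ it is an arbitrary real number.

By Lemma 1, each coset meets $\Gamma\cap E_\theta$ in at most three vertices of a square. These points are affinely independent. So there is a linear map $R_\theta:\mathcal H\to\mathbb R^{27}$ with

$$(DR_\theta h)_k=h_k\qquad(k\in\Gamma\cap E_\theta). \tag{6}$$

For $\theta'$ near $\theta$ we have $\Gamma\cap E_{\theta'}\subset\Gamma\cap E_\theta$, so the same map works for $\theta'$. Condition (6) is preserved by convex combinations. A partition of unity therefore makes $R_\theta$ continuous in $\theta$.

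Consider the map $z\mapsto R_\theta(Dz-\Phi(a,z))$. Its derivative is $O(|a|+|z|)$ and its value at zero is $O(a_1a_2)$, uniformly in $\theta$. For small $a_0$ it is a contraction of a small ball. Its fixed point is continuous in $(\theta,a)$ and has size $O(a_1a_2)$. Applying $D$ to the fixed point equation and using (6) gives $\Phi_k=0$ on $\Gamma\cap E_\theta$. ∎

Call $(\theta,a)$ *admissible* if $a\ne0$ or $\theta\in\{\pi/3,2\pi/3\}$.

**Lemma 3.** *If $a_0$ is small enough, then $\Lambda(\theta,a)$ is determining for every admissible pair with $a\in[0,a_0]^2$.*

We also need patterns in which two different grids meet along a row.

**Lemma 4.** *For any real sequence $(s_n)$, the set $\{(m+s_n,n):m,n\in\mathbb Z\}$ with unit masses is exact. It is determining if $s_n=a_1s(n)$ for all $n\ge1$, where $0\le a_1\le\frac13$ and $(\theta,(a_1,0))$ is admissible.*

These two lemmas are proved in Appendices B and C. We call a set that meets the second condition of Lemma 4 a *fault*.

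Since $\rho<\pi/2$, the distance $d_\theta\sin\theta$ between adjacent rows exceeds $0.74$, and so does $d_\theta$. We take $a_0\le\frac13$ so small that Lemmas 2 and 3 apply, all masses lie in $[\frac12,2]$, and the nodes of every pattern are at least $0.7$ apart in the Euclidean metric.

### D. Assembly on the Cubed Sphere

Project the six faces of a cube radially onto $\mathbb S_t$. Up to rotation, each spherical face is parametrized by

$$G_t(x,y)=\frac{t}{2\pi}\,\frac{(x,y,1)}{\sqrt{1+x^2+y^2}},\qquad(x,y)\in[-1,1]^2.$$

The angle between the coordinate directions satisfies

$$\cos\theta=-\frac{xy}{\sqrt{(1+x^2)(1+y^2)}}.$$

Thus $\theta\in[\pi/3,2\pi/3]$, and the endpoints are attained at the vertices of the face. Each face has interior angles $2\pi/3$.

Divide the parameter square into square *blocks* of side $h=2/\lfloor t^{2/3}\rfloor$. On $\mathbb S_t$, their sides have length of order $L=t^{1/3}$. In each face, define the set $H$ of *horizontal seams* as the union of

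- the two horizontal edges of the face, and
- the points of horizontal block sides that are at distance at least $\sqrt L$ from every block corner.

Define the set $V$ of vertical seams in the same way. On that face, put

$$a_1(z)=a_0\min\{1,\ L^{-1/4}d(z,V)\},\qquad a_2(z)=a_0\min\{1,\ L^{-1/4}d(z,H)\}. \tag{7}$$

These amplitudes vary slowly. On a seam, only the sliding parallel to the seam remains.

> **Algorithm 1: The initial weighted set $X_t$**
>
> 1. At the center of each block, evaluate $h|\partial_xG_t|/d_\theta$ and $h|\partial_yG_t|/d_\theta$. Round them to the nearest multiples of three, $n_1$ and $n_2$.
> 2. If $(x_0,y_0)$ is the lower left corner of the block, form the reference points $z=G_t(x_0+hm/n_1,\ y_0+hn/n_2)$ for $0\le m\le n_1$ and $0\le n\le n_2$.
> 3. Assign each open block side and each block corner to one adjacent block. Keep only that block's reference points there.
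> 4. For each retained $z$, let $(p_1,p_2)$ and $1+\mu$ be the position and mass of the node $(m,n)$ of $\Lambda(\theta(z),a(z))$.
> 5. Output the node $G_t(x_0+hp_1/n_1,\ y_0+hp_2/n_2)$ with weight $(1+\mu)/\rho$.

**Lemma 5.** *Along a subsequence of any sequence of base points, the nodes and weights of $X_t$ converge, without collisions, to a congruent copy of either an admissible $\Lambda(\theta,a)$ or a fault.*

*Proof.* We pass to subsequences freely. In particular, each distance mentioned below either stays bounded or tends to infinity, and $\theta$ and $a$ converge in each nearby face. On a bounded neighborhood of the base point, $G_t$ is asymptotically affine, both grid spacings tend to $d_\theta$, and $\theta$ and $a$ are asymptotically constant.

We make two observations.

First, consider blocks of one face that share a corner. Their unrounded counts in Step 1 differ by $O(th^2)=o(1)$, so their rounded counts differ by at most three. Index their points from the common corner. This does not change the indices modulo three. Within distance $O(\sqrt L)$ of the corner, their grids agree with a single grid up to an error $O(\sqrt L/L)=o(1)$. The boundaries between these blocks therefore disappear in the limit.

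Second, suppose that $a\to0$. Then the base point is within $o(L^{1/4})$ of both $H$ and $V$. By the definition of the seams, this happens only within $o(L^{1/4})$ of a vertex of the face. There $\theta$ tends to $\pi/3$ or $2\pi/3$. So the limiting pair $(\theta,a)$ is always admissible.

There are now three cases.

*The distance to all seams tends to infinity.* A bounded neighborhood of the base point lies in one face. It is either inside one block or within $O(\sqrt L)$ of a block corner. By the first observation and the continuity in Lemma 2, the limit is a copy of $\Lambda(\theta,a)$.

*The distance to some seam is bounded, and the distance to the cube vertices tends to infinity.* On both sides of the seam, the transverse amplitude tends to zero. So do the corrections, which are $O(a_1a_2)$. By the first observation, each side converges to a family of complete rows parallel to the seam.

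The spacing within a row is $d_\theta$, and the distance between rows is $d_\theta\sin\theta$. These numbers agree on the two sides. If the seam is a cube edge, this follows from mirror symmetry. By Step 3, the row on the seam occurs exactly once.

Use the lattice coordinates of one side, with the seam as row zero. If necessary, exchange $u$ and $v$ and make a half-turn, so that this side is $n\ge1$. Both operations preserve $E_\theta$. The seam has an index divisible by three and $s$ is odd, so the rows with $n\ge1$ have shifts $a_1s(n)$. The limit is a fault.

*The distance to a cube vertex is bounded.* All amplitudes tend to zero. The three edges have limiting step vectors $b_1,b_2,b_3$ of equal length, at mutual angles $2\pi/3$. The three faces contribute the nonnegative integer combinations of the three pairs of these vectors. Since $b_1+b_2+b_3=0$, their union is the whole triangular lattice $\Lambda(2\pi/3,0)$. By Step 3, each point occurs once. ∎

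*Proof of Theorem 1.* By Lemma 5, the nodes of $X_t$ are at least $0.68$ apart for large $t$. Otherwise, base points placed at close pairs would contradict the separation of the limits. By Lemmas 2–5, every local limit is exact and determining.

Apply Proposition 1 with $\lambda\le0.01$. We obtain an exact formula on $\mathbb S_t$ whose nodes are at least $0.66$ apart. On the unit sphere, this distance exceeds $4/t$.

Each block contributes $n_1n_2+O(L)$ nodes, which is $(1+o(1))\rho$ times its area. Hence

$$N=(1+o(1))\,\rho t^2/\pi\le ct^2$$

for large $t$.

To pass to the measure $\sigma$, multiply the weights by $\pi/t^2$. The resulting weights satisfy

$$|Nw_i-1|\le Ca_0^2+\rho\lambda+o(1),$$

uniformly in $i$. Choosing $a_0$ and then $\lambda$ small in terms of $\varepsilon$ gives (3). ∎

### E. Node Efficiency and Relation to Prior Work

The construction of Xu and Xu [6] superimposes two rhombic grids, so that gradient samples alone determine a polynomial. Small changes of the weights give us access to the values as well, and we use only one grid.

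This change alone does not reach the constant $\frac12$. The cubed sphere contains square grids. On a square lattice of density $\rho<2$, take $g$ with sufficiently small bandwidth. Then

$$\sin(\pi u)\sin(\pi v)\,g(u,v)$$

lies in $\mathcal S_1$ and vanishes doubly at every node. Without modulation, Proposition 1 would therefore need at least about $2t^2/\pi\approx0.637\,t^2$ nodes.

Sliding the rows removes these functions, but horizontal and vertical seams call for different directions of sliding. Lemmas 2 and 3 let us pass from one direction to the other through patterns that remain exact and determining. The constant in Theorem 1 is the threshold for Lemma 1(3), on which this passage rests.

## IV. Applications

### A. Integration from Noisy Samples

Suppose that the samples carry independent centered errors of unit variance. A formula whose weights sum to one has noise variance $\sum_iw_i^2\ge1/N$. By (3), our formulas satisfy

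$$\sum_iw_i^2\le\max_iw_i\le\frac1{(1-\varepsilon)N}.$$

Letting $\varepsilon$ tend to zero slowly with $t$, we obtain exact formulas with at most $0.463\,t^2$ nodes and asymptotically the least noise variance possible for their size.

### B. Sampling Bandlimited Signals

Let $f$ have degree less than $n$, and apply Theorem 1 with $t=2n-2$. For large $n$ the formula has at most $1.85\,n^2$ nodes, compared with about $2n^2$ for the Gauss–Legendre grid. For each spherical harmonic $Y$ of degree less than $n$,

$$\int f\,\overline Y\,d\sigma=\sum_iw_if(x_i)\overline{Y(x_i)}.$$

Thus the coefficients of $f$ are recovered without solving a linear system. Applying (3) to $|f|^2$ also gives

$$(1-\varepsilon)\int|f|^2d\sigma\le\frac1N\sum_i|f(x_i)|^2\le\frac1{1-\varepsilon}\int|f|^2d\sigma.$$

The unweighted sampling matrix therefore has condition number at most $1/(1-\varepsilon)$.

## V. Conclusion

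We proved that $\limsup_{t\to\infty}N_\varepsilon(t)/t^2\le3\sqrt{15}/(8\pi)<\frac12$ for every $\varepsilon>0$. In particular, if $\frac12$ is the true constant for spherical designs, then the constant drops as soon as the weights are allowed any fixed relative deviation.

We have not proved conjecture (1) for exactly equal weights, nor improved the known bounds in that case. Our proof changes the weights in both Lemma 2 and Proposition 1. The threshold on $t$ comes from compactness and is not explicit. We also do not claim that our constant is optimal, since counting three parameters per node suggests the value $\frac13$.

## Appendix

### A. Proof of the Transfer Proposition

We may assume that $r\le2$ and that $\lambda\le1$ is as small as we wish. Use the kernel $K_t$ with $\delta=(r-1)/2$. Constants below do not depend on $t$ or $P$.

*The initial error.* For $P\in\Pi_t$,

$$\sum_xw_xP(x)-\int P=\int P(y)\Big(\sum_xw_xK_t(x,y)-1\Big)dy.$$

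The bracket tends to zero uniformly in $y$. Indeed, along any sequence of points $y$ we may pass to a local limit based at those points. By (2) and separation, the sum then tends to $\sum_xw_xK(x)$, which equals $\int K=1$ by exactness. Hence

$$\Big|\sum_xw_xP(x)-\int P\Big|\le\eta_t\|P\|_1,\qquad\eta_t\to0. \tag{8}$$

*A sampling inequality.* Put $P^*(z)=\int|P(y)|(1+d(y,z))^{-3}dy$. By the reproducing property and (2), for $j=0,1,2$,

$$|\nabla^jP(x)|\le CP^*(x)\le C(1+d(x,z))^3P^*(z). \tag{9}$$

By separation, we also have

$$\int P^*+\sum_{x\in X_t}P^*(x)\le C_0\|P\|_1. \tag{10}$$

We claim that there is a $T$ such that, for all $t\ge T$, $P\in\Pi_t$ and $z\in\mathbb S_t$,

$$|P(z)|\le\frac{P^*(z)}{2C_0}+T\sum_{x\in X_t,\ d(x,z)\le T}\big(|P(x)|+|\nabla P(x)|\big). \tag{11}$$

Suppose not. For $T=j$ take a violating triple $(t_j,P_j,z_j)$, normalized by $P_j^*(z_j)=1$. By (9), a subsequence of the $P_j$ converges in $C^1$ on bounded sets, in normal coordinates at $z_j$. The limit $f$ satisfies $|f(x)|\le C(1+|x|)^3$ and $|f(0)|\ge1/(2C_0)$.

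The sum in (11) is $O(1/j)$, so $f$ and $\nabla f$ vanish on a local limit $X$. Passing to the limit in the reproducing formula, with $m=6$ in (2), gives $f=f*K$. Thus $f$ has spectrum in $|k|\le1+\delta$, and all its derivatives grow at most polynomially.

Choose $\varphi\in\mathcal S_\delta$ with $\varphi(0)\ne0$. Then $f\varphi$ is a nonzero member of $\mathcal S_r$ that vanishes doubly on $X$. This contradiction proves (11).

Integrating (11) over $z$ and using (10), we obtain

$$\|P\|_1\le C_1\sum_{x\in X_t}\big(|P(x)|+|\nabla P(x)|\big). \tag{12}$$

*The correction.* Put $\tau=1/(4C_1|X_t|)$. For a scalar or vector $b$, write $[b]=b/\max(|b|,\tau)$. This depends continuously on $b$, has norm at most one, and satisfies $b\cdot[b]\ge\max(0,|b|-\tau)$. For $P\in\Pi_t$, define

$$x(P)=\exp_x\big(\lambda[\nabla P(x)]\big),\qquad w_x(P)=w_x+\lambda[P(x)].$$

Let $\omega>0$ be a lower bound for $1$ and for all the weights. Taylor's formula and (9) give

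$$w_x(P)P(x(P))\ge w_xP(x)+\omega\lambda\big(|P(x)|+|\nabla P(x)|-2\tau\big)-C\lambda^2P^*(x).$$

Define a continuous map $\Psi:\Pi_t\to\Pi_t$ by

$$\int\Psi(P)\,Q=\sum_xw_x(P)\,Q(x(P))-\int Q\qquad(Q\in\Pi_t).$$

If $\|P\|_1=1$, then (8), (10) and (12) yield

$$\int\Psi(P)\,P\ge-\eta_t+\frac{\omega\lambda}{2C_1}-C_2\lambda^2.$$

The right side is positive for small fixed $\lambda$ and large $t$.

Suppose that $\Psi$ had no zero in the ball $\|P\|_1\le1$. By Brouwer's theorem, the map $P\mapsto-\Psi(P)/\|\Psi(P)\|_1$ would have a fixed point. At that point $\|P\|_1=1$ and $\int\Psi(P)P<0$, a contradiction. Hence $\Psi(P)=0$ for some $P$, and the nodes $x(P)$ with weights $w_x(P)$ form an exact formula. ∎

### B. Rank of the Modulated Sampling Matrix

We prove Lemma 3.

*Reduction to finite sums.* Let $f$ be a Schwartz function with spectrum in $E_\theta$ that vanishes doubly on the pattern. For any $k_0\in\mathbb R^2$, Poisson summation gives

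$$9\sum_{\nu\in3\mathbb Z^2}f(p+\nu)e(-k_0\cdot\nu)=\sum_{k\in k_0+\frac13\mathbb Z^2}\hat f(k)e(k\cdot p).$$

This finite exponential sum also vanishes doubly on the pattern. It therefore suffices to exclude nonzero sums $T=\sum_{k\in S}c_ke(k\cdot p)$ with that property, where $S\subset E_\theta$ lies in one coset of $\frac13\mathbb Z^2$.

*The unmodulated lattice.* Distinct cosets of $\mathbb Z^2$ give distinct characters of $\mathbb Z^2$. So $T$ vanishes doubly on $\mathbb Z^2$ exactly when $\sum c_k=0$ and $\sum c_kk=0$ on each coset.

On a coset that is not full, affine independence forces all coefficients to vanish. On a full coset $\{\xi,\xi-1\}\times\{\eta,\eta-1\}$, the corresponding part of $T$ has the form

$$\alpha\,e(\xi u+\eta v)\,(1-e(-u))(1-e(-v)). \tag{13}$$

By Lemma 1(4), this settles the admissible pairs with $a=0$.

*The first-order equation.* Suppose that the lemma fails along a sequence $(\theta_j,a^j)$ with $0\ne a^j\to0$, with sums $T_j$ and frequency sets $S_j$. Up to translation, there are only finitely many possible frequency sets. After passing to a subsequence,

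$$\theta_j\to\theta,\qquad a^j/|a^j|\to b,\qquad S_j=S+k_j,\qquad k_j\to0.$$

Then $S\subset E_\theta$. Multiplication by $e(-k_j\cdot p)$ preserves double zeros, so we may assume that every $T_j$ has frequencies in $S$.

Let $M_j$ map a coefficient vector on $S$ to the values and gradients at the nine nodes of one period. The corrections in (5) are $O(|a^j|^2)$. Hence

$$M_j=M+|a^j|M'+o(|a^j|),$$

where $M$ is the matrix for $\mathbb Z^2$, and $M'$ is its derivative along the displacement $(b_1s(n),b_2s(m))$.

Normalize the coefficient vectors $c^j$ to unit length, and let $c^j\to c$. From $M_jc^j=0$ we get $Mc=0$. We also get $M'c=-\lim Mc^j/|a^j|$, so $M'c$ lies in the range of $M$.

Thus there are sums $T\ne0$ and $T'$, with frequencies in $S$, such that

$$T=T'=0,\qquad\nabla T=0,\qquad\nabla T'=\nabla^2T\,\big(b_1s(n),\,b_2s(m)\big)^{\top} \tag{14}$$

at the nine lattice points. Translation by $3\mathbb Z^2$ multiplies both sums by the same constant, so (14) holds at every $(m,n)\in\mathbb Z^2$.

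By symmetry, assume that $b_1\ne0$. On $\mathbb Z^2$, the second derivative of (13) in $v$ vanishes, and its mixed derivative is $-4\pi^2\alpha\,e(\xi m+\eta n)$. So (14) gives

$$\partial_vT'=b_1s(n)\,\partial_u\partial_vT\qquad\text{on }\mathbb Z^2. \tag{15}$$

*The contradiction.* Choose a full coset on which $T$ has $\alpha\ne0$. The vertical chords of $E_\theta$ at $\xi$ and $\xi-1$ both contain $[\eta-1,\eta]$. By Lemma 1(2), their four overhangs beyond this interval total less than $\frac23$. Hence either the two upper overhangs or the two lower overhangs total less than $\frac13$. We treat the upper case. The lower case follows by reversing all frequencies.

Consider the coset $\mathcal C$ of $(\xi,\eta+\frac13)$. Neither chord reaches $\eta+\frac13$ or $\eta-\frac53$. So all points of $\mathcal C\cap E_\theta$ have the same ordinate, $\eta-\frac23$. On the $\mathcal C$-part of $T'$, the operator $\partial_v$ is therefore multiplication by a constant. That part vanishes on $\mathbb Z^2$, because $T'$ does. Hence the left side of (15) has no $\mathcal C$-component.

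On the right side, the $\mathcal C$-component comes from the two cosets $\mathcal C\pm(0,\frac13)$. One of them is the coset we chose, and its contribution is nonzero. The other is the coset of $(\xi,\eta+\frac23)$. If it were full, each chord would have an overhang of at least $\frac13$, contrary to the bound on the total. So it contributes nothing, and the right side of (15) has a nonzero $\mathcal C$-component. This is a contradiction. ∎

### C. Uniqueness Across a Fault

We prove Lemma 4. Let $f$ be a Schwartz function with spectrum in $E_\theta$, and put $F(\xi,v)=\int f(u,v)e(-\xi u)\,du$. By Lemma 1(1) and Poisson summation, for $0\le\xi<1$,

$$\sum_mf(m+s_n,n)\,e(-\xi(m+s_n))=F(\xi,n)+e(-s_n)F(\xi-1,n). \tag{16}$$

Taking $\xi=0$ and summing over $n$ gives $\hat f(0,0)$. This proves exactness.

Now suppose that $f$ vanishes doubly on the set, and fix $\xi\in[0,1)$. Applying (16) to $f$ and to $\partial_uf$ gives

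$$F(\xi,n)=F(\xi-1,n)=0\qquad(n\in\mathbb Z). \tag{17}$$

Put $A(n)=\partial_vF(\xi,n)$ and $B(n)=\partial_vF(\xi-1,n)$. Applying (16) to $\partial_vf$ gives

$$B(n)=-e(s_n)A(n). \tag{18}$$

By (17), $\hat f(\xi,\eta)+\hat f(\xi,\eta-1)=0$ for $0\le\eta<1$. Therefore

$$\hat A(\eta):=\sum_nA(n)e(-n\eta)=2\pi\mathrm i\,\hat f(\xi,\eta).$$

This function is supported in the closed arc

$$I=\{\eta:(\xi,\eta)\in E_\theta\text{ and }(\xi,\eta-1)\in E_\theta\}\subset\mathbb R/\mathbb Z.$$

In the same way, $\hat B(\eta)=2\pi\mathrm i\,\hat f(\xi-1,\eta)$ is supported in the corresponding arc $J$ for $\xi-1$. It suffices to prove that $A=B=0$, since then $\hat f=0$.

If $I$ or $J$ is empty, this follows from (18). Otherwise Lemma 1(2) gives $|I|+|J|<\frac23$. Put $\phi(n)=-e(a_1s(n))$, a sequence of period three. After exchanging $A$ with $B$ and conjugating $\phi$ if necessary, we may assume that $|I|<\frac13$.

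The sequence $W=B-\phi A$ vanishes for $n\ge1$. Its Fourier series is supported in $J\cup(I+\frac13\mathbb Z)$. The complement of $I+\frac13\mathbb Z$ contains three equally spaced points, and $J$ is too short to contain all three. So $\hat W$ vanishes on an open arc. A function in the Hardy space $H^2$ that vanishes on a boundary set of positive measure is zero [13, Thm. 17.18]. Hence $B=\phi A$ on all of $\mathbb Z$.

Suppose first that $0<a_1\le\frac13$. The three Fourier coefficients of $\phi$ are, in some order,

$$-\tfrac13\big(1+2\cos(\sqrt3\,\pi a_1-2\pi j/3)\big),\qquad j=0,1,2.$$

None is zero, because $0<\sqrt3\,\pi a_1<2\pi/3$. The three translates of $I$ by multiples of $\frac13$ are disjoint. So if $\hat A(\eta)\ne0$, then $\hat B$ is nonzero at $\eta$, $\eta+\frac13$ and $\eta+\frac23$. This is impossible, since $|J|<\frac23$.

Suppose finally that $a_1=0$. Then $\hat B=-\hat A$ is supported in $I\cap J$. A point of $I\cap J$ would give a full coset, and admissibility together with Lemma 1(4) excludes this.

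In both cases $A=B=0$. ∎
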